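# A short proof of the sharp mean distance inequalities for convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Gusakova, Thäle and Zaporozhets found the optimal bounds for the mean distance between two random points of a convex body in terms of its first intrinsic volume. We give a short proof of their theorem in all dimensions, including strictness and sharpness. Both bounds follow from estimating the width of a central slab of given volume. The lower estimate uses a homothety, and the upper estimate uses the Cauchy–Schwarz inequality. The same proof gives optimal bounds for the expected mean width of the convex hull of any number of random points.

## 1. Introduction

Let $d\ge2$ and let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with non-empty interior. Let $X,Y$ be independent uniform points of $K$, and put $\Delta(K)=\mathbb E|X-Y|$. Let $\nu$ be the rotation-invariant measure on $\mathbb S^{d-1}$ normalized by
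$$|z|=\int|\langle z,u\rangle|\,d\nu(u)\qquad(z\in\mathbb R^d).\tag{1}$$
Its total mass is $\sqrt\pi\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$. The first intrinsic volume of a compact convex set is $V_1=\int w(u)\,d\nu(u)$, where $w(u)$ is the width of the set in direction $u$.

**Theorem 1** (Bonnet, Gusakova, Thäle and Zaporozhets [3]). *For every convex body $K\subset\mathbb R^d$, $d\ge 2$,*
$$c_d:=\frac{3d+1}{2(d+1)(2d+1)}<\frac{\Delta(K)}{V_1(K)}<\frac13 .$$
*Both constants are optimal. As $\delta\to0$, the ratio tends to $c_d$ for $K_\delta$ and to $1/3$ for $K'_\delta$, where*
$$K_\delta=\operatorname{conv}(e_1,-e_1,\delta e_2,\dots,\delta e_d),\qquad K'_\delta=[-1,1]\times[0,\delta]^{d-1}.$$

### Previous work

The proof in [3] projects $K$ onto a line. It then solves two separate extremal problems for probability densities $f$ with $f^{1/(d-1)}$ concave.

- The lower bound uses Riesz's rearrangement inequality, the preservation of concavity under Steiner symmetrization, and a crossing argument against the extremal density.
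- The upper bound has three stages. The Arzelà–Ascoli theorem yields a maximizer. A perturbation argument with three cases shows that $f^{1/(d-1)}$ is affine for this maximizer. The remaining family is handled by finding the signs of all coefficients of a polynomial of degree $2d-2$.

I know of no other proof of the full theorem. The recent papers of Shen [7, 8] and Kukushkin [5] on random boundary points quote its planar case from [3]. The planar comparison of interior and boundary projections in [5, 7] yields the non-strict upper bound for $d=2$ as a limiting case. It does not cover the lower bound or higher dimensions.

### What is new

We replace both extremal problems by one elementary lemma. If two caps of equal volume are cut from opposite ends of $K$, leaving a slab with a fraction $s$ of the volume, then the slab takes up a fraction between $1-(1-s)^{1/d}$ and $s$ of the width. Integrating these two bounds against $s\,ds$ gives $c_d$ and $1/3$. Strictness follows by touching $K$ with a ball from the inside and from the outside.

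The proof needs no rearrangement, no existence or perturbation of extremizers, and no polynomial estimates. It is given in full in Section 2. Section 3 extends the theorem to $n$ points.

The projection step, the use of Brunn's theorem and the extremal bodies are as in [3]. So is the use of the classical formula $2\int F(1-F)$ for Gini's mean difference. The slab width is known in statistics as the spread function [1]. Parametrizing log-concave laws by their quantiles (see [2]) and comparing caps with cones (see [4]) are standard ideas.

The only geometric theorem we quote is the following one, which [3] also uses. It is the Brunn–Minkowski inequality [6, §7.1] applied to parallel sections.

**Brunn's theorem.** *For a convex body $K\subset\mathbb R^d$ and a unit vector $u$, the function $t\mapsto\operatorname{vol}_{d-1}\big(K\cap(tu+u^\perp)\big)^{1/(d-1)}$ is concave on the interval where the section is non-empty.*

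## 2. Proof of Theorem 1

Put $D(u)=\mathbb E|\langle X-Y,u\rangle|$. By (1) and Fubini's theorem,
$$\Delta(K)=\int D(u)\,d\nu(u),\qquad\text{while}\qquad V_1(K)=\int w(u)\,d\nu(u).\tag{2}$$
We therefore compare $D(u)$ with $w(u)$.

### Central slabs

Fix $u$ and write $w=w(u)$. Measure height in direction $u$, so that $K$ occupies the heights $[0,w]$. Let $F(t)$ be the fraction of the volume of $K$ below height $t$. Its density $f(t)$ is the volume of the section at height $t$ divided by the volume of $K$, and is positive on $(0,w)$.

By Brunn's theorem $f^{1/(d-1)}$ is concave. Since $x\mapsto x^{-(d-1)}$ is convex and decreasing,
$$1/f\ \text{ is convex on }(0,w).\tag{3}$$
In particular $f$ is continuous there. So $F:[0,w]\to[0,1]$ has a continuous inverse, which is differentiable on $(0,1)$.

For $s\in[0,1]$ define
$$a=F^{-1}\Big(\frac{1-s}2\Big),\qquad b=F^{-1}\Big(\frac{1+s}2\Big),\qquad \ell(s)=b-a .$$
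Thus $\ell(s)$ is the width of the central slab that holds a fraction $s$ of the volume, and $[a,b]=\{t\in[0,w]:|2F(t)-1|\le s\}$.

A level $t$ lies between the heights of $X$ and $Y$ with probability $2F(t)(1-F(t))$. Hence, by Fubini's theorem,
$$D(u)=\int_0^w2F(t)(1-F(t))\,dt=\int_0^w\!\int_{|2F(t)-1|}^1 s\,ds\,dt=\int_0^1 s\,\ell(s)\,ds.\tag{4}$$

**Lemma.** *For all $s\in[0,1]$,*
$$1-(1-s)^{1/d}\ \le\ \frac{\ell(s)}{w}\ \le\ s .$$
*If the left inequality is an equality for all $s$, then $F(t)$ is proportional to $t^d$ near $0$. If the right inequality is an equality for all $s$, then $F(t)=t/w$.*

*Proof. Left inequality.* Let $m=F^{-1}(1/2)$ and $\lambda=(1-s)^{1/d}$. Shrink the part of $K$ below height $m$ by the factor $\lambda$ towards a lowest point of $K$. By convexity the image lies in $K$. It lies below height $\lambda m$, and its volume fraction is $\lambda^d/2=(1-s)/2$. Therefore
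$$a\le\lambda m .$$
The same argument at the top of $K$ gives $w-b\le\lambda(w-m)$. Adding the two, we get $w-\ell(s)\le\lambda w$, as claimed.

If equality holds for all $s$, then $a=\lambda m$ for all $s$. This says that $F(\lambda m)=\lambda^d/2$ for all $\lambda\in[0,1]$.

*Right inequality.* For $0<s<1$ we have $\int_a^bf=s$ and $\ell'(s)=\frac12\big(\frac1{f(a)}+\frac1{f(b)}\big)$. By (3), the graph of $1/f$ over $[a,b]$ lies below its chord. So the Cauchy–Schwarz inequality gives
$$\ell^2\ \le\ \int_a^b f\cdot\int_a^b\frac1f\ \le\ s\cdot\frac{\ell}2\Big(\frac1{f(a)}+\frac1{f(b)}\Big)\ =\ s\,\ell\,\ell' .\tag{5}$$
Thus $\ell\le s\ell'$, which means that $\ell(s)/s$ is non-decreasing. Hence $\ell(s)/s\le\ell(1)=w$.

If $\ell(s)=ws$ for all $s$, then the two ends of (5) agree. Equality in Cauchy–Schwarz makes $f$ constant on every $[a,b]$, so $F(t)=t/w$. ∎

### The two bounds

We have $\int_0^1s^2\,ds=1/3$ and, substituting $r=1-s$,
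$$\int_0^1s\big(1-(1-s)^{1/d}\big)\,ds=\frac12-\int_0^1(1-r)\,r^{1/d}\,dr=\frac12-\frac d{d+1}+\frac d{2d+1}=c_d .$$
So (4) and the Lemma give
$$c_d\,w(u)\le D(u)\le\tfrac13\,w(u)\qquad\text{for every }u.\tag{6}$$
By (2), it follows that $c_d\le\Delta(K)/V_1(K)\le1/3$.

### Strictness

The functions $D$ and $w$ are continuous in $u$, so it suffices to make each inequality in (6) strict in one direction. Since $\ell$ is continuous, we only need a direction in which the corresponding equality case of the Lemma fails.

A cap of height $t$ of a ball of radius $R$ has volume proportional to $\int_0^t(2R\tau-\tau^2)^{(d-1)/2}\,d\tau$. This is of order $t^{(d+1)/2}$ as $t\to0$. Since $d\ge2$,
$$1<\frac{d+1}2<d .$$
Fix an interior point $o$ of $K$.

- The largest ball with centre $o$ contained in $K$ touches $\partial K$ at a point $p$. Take $u$ to be an inner unit normal of $K$ at $p$. Then $p$ is a lowest point of both $K$ and the ball, so $F(t)\ge c\,t^{(d+1)/2}$ for small $t$, with $c>0$. Hence $F(t)$ is not proportional to $t^d$ near $0$, and the lower bound is strict.
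- The smallest ball with centre $o$ containing $K$ touches $\partial K$ at a point $q$. Take $u$ to be the inner unit normal of the ball at $q$. Then $q$ is a lowest point of both $K$ and the ball, so $F(t)\le C\,t^{(d+1)/2}$ for small $t$. Hence $F(t)$ is not $t/w$, and the upper bound is strict.

### Sharpness

Take $u=e_1$, so that $w=2$ for both $K_\delta$ and $K'_\delta$. For the box $K_\delta'$ we have $\ell(s)=2s$, and so $D(e_1)=2/3$.

The body $K_\delta$ consists of two cones of height $1$, with apexes $\pm e_1$ and common base $\operatorname{conv}(0,\delta e_2,\dots,\delta e_d)$. A cap of height $\lambda\le1$ at either end has volume fraction $\lambda^d/2$. Hence $\ell(s)=2\big(1-(1-s)^{1/d}\big)$, and so $D(e_1)=2c_d$.

Both bodies contain the segment $[-e_1,e_1]$ and lie in the box $K'_\delta$. Their widths therefore lie between $2|u_1|$ and $2|u_1|+\delta\sum_{i\ge2}|u_i|$. Also, the last $d-1$ coordinates of $X-Y$ are at most $\delta$ in absolute value. By (1) and the triangle inequality, both bodies satisfy
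$$2\le V_1\le2+(d-1)\delta,\qquad D(e_1)\le\Delta\le D(e_1)+(d-1)\delta .$$
As $\delta\to0$, the ratio $\Delta/V_1$ tends to $c_d$ for $K_\delta$ and to $1/3$ for $K_\delta'$. This completes the proof of Theorem 1. ∎

## 3. More than two points

The Lemma holds for each $s$, so it can be integrated against other weights. Since $|X-Y|=V_1(\operatorname{conv}(X,Y))$, Theorem 1 is the case $n=2$ of the following statement.

**Theorem 2.** *Let $n,d\ge2$, and let $X_1,\dots,X_n$ be independent uniform points of a convex body $K\subset\mathbb R^d$. Then*
$$\int_0^1\Big[1-\Big(\frac{t^d}2\Big)^n-\Big(1-\frac{t^d}2\Big)^n\Big]dt\ <\ \frac{\mathbb E\,V_1(\operatorname{conv}(X_1,\dots,X_n))}{V_1(K)}\ <\ \frac{n-1}{n+1}.$$
*As $\delta\to0$, the ratio tends to the lower constant for $K_\delta$ and to the upper constant for $K'_\delta$.*

*Proof.* Let $P=\operatorname{conv}(X_1,\dots,X_n)$, and let $D_n(u)$ be its expected width in direction $u$. Then $D_n$ is continuous and $\mathbb EV_1(P)=\int D_n\,d\nu$. A level $t$ meets $P$ with probability $1-F(t)^n-(1-F(t))^n$. This probability equals $\int_{|2F(t)-1|}^1k_n(s)\,ds$, where
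$$k_n(s)=\frac{d}{ds}\Big[\Big(\frac{1+s}2\Big)^n+\Big(\frac{1-s}2\Big)^n\Big]>0\qquad(0<s\le1).$$
As in (4),
$$D_n(u)=\int_0^w\big[1-F^n-(1-F)^n\big]\,dt=\int_0^1k_n(s)\,\ell(s)\,ds .$$
By the Lemma and the second integral, $D_n(u)/w(u)$ lies between its values for $K_\delta$ and for $K'_\delta$ in direction $e_1$. The first integral shows that these values are the two stated constants. The two directions found in Section 2 again give strictness.

For sharpness, let $K$ be $K_\delta$ or $K'_\delta$, and let $L$ be the width of $P$ in direction $e_1$. Then $P$ contains a segment of length at least $L$ and lies in a box with sides $L,\delta,\dots,\delta$. Hence $L\le V_1(P)\le L+(d-1)\delta$. Take expectations, divide by $V_1(K)$, and let $\delta\to0$. ∎
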